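\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\wt}{\widetilde}
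\newcommand{\ol}{\overline}

\title[Borel cohomology for arbitrary sphere actions]{The Borel cohomology of free iterated loop spaces for all sphere actions and all primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Z$ be a mod $p$ generalized Eilenberg--Mac Lane space. For every prime $p$ and every action of a group $G$ on $S^n$, we determine the Serre spectral sequence for the mod $p$ Borel cohomology of $Z^{S^n}$. If $p=2$ or the action is linear, we also compute the products and Steenrod operations, naturally in $Z$. At $p=2$ we give a presentation by generators and relations. This answers three questions of Levy and Wu.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a prime $p$, write $H^*$ for mod $p$ cohomology, and call a finite type product of spaces $K(\FF_p,m)$, $m\geq0$, a GEM. When a group $G$ acts on $S^n$, one would like to express $H^*(Z^{S^n}_{hG})$, for $Z$ a GEM, in terms of the unstable algebra $A=H^*(Z)$.

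For the circle acting on itself, this was done by B\"okstedt and Ottosen \cite{BO} at $p=2$ and by Ottosen \cite{Ott} at odd primes. For $p=2$ and $G=\SO(n+1)$, Levy and Wu \cite{LW} found an associated graded algebra for all $n\geq1$. They ask for a presentation of the cohomology itself, for the representation spheres to which the calculation extends, and for an odd primary version \cite[Questions 1.1, 1.3, 1.4]{LW}. The purpose of this paper is to answer these questions.

We work with any fibration $\pi:S\to B$ with fiber $S^n$, $n\geq1$, over a connected CW complex, oriented if $p$ is odd. Put $R=H^*(B)$ and $T=H^*(S)$, and let $e\in R^{n+1}$ be the Euler class. Let $M\to B$ be the space of maps from the fibers of $\pi$ to $Z$. For $S^n_{hG}\to BG$ this is $M=Z^{S^n}_{hG}$. If $p$ is odd and $n$ is even, then $e=0$ and the problem is easy (Proposition \ref{even}). So \emph{we assume that $p=2$ or $n$ is odd}, except in that proposition and in Theorem \ref{D}.

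Call $Z$ \emph{good} if it is a GEM, or if $p=2$ and $Z$ is an $n$-connected space of finite type with $H^*(\Omega^jZ)$ polynomial for $0\leq j<n$. The second class contains $K(\Pi,m)$ for $\Pi$ finitely generated and $m>n$, and it contains $B\mathrm{Spin}$ if $n\leq3$. For good $Z$, the cohomology of $Z^{S^n}$ is an explicit algebra $L(A)$ with a differential $d$ of degree $-n$ (Definition \ref{Ldef}).

\begin{mainthm}\label{A}
Let $Z$ be good. The associated graded algebra of the Serre filtration on $H^*(M)$ is naturally the cohomology of $(R\otimes L(A),\,e\cdot d)$. As an $R$-module,
\[H^*(M)\cong \big(R\otimes H(L(A),d)\big)\oplus\big(T\otimes dL(A)\big).\]
\end{mainthm}

The first assertion, for $p=2$, $B=B\SO(n+1)$ and $Z$ a GEM, is \cite[Theorem A]{LW}. There the permanent cycles come from evaluation at pairs of antipodal points. We obtain them from a relative Gysin sequence, and at odd primes also from a Pontryagin power, so no subgroup of $G$ is needed.

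To solve the extension problems, we restrict along the inclusion of constant maps $c:B\times Z\to M$ and along the projection $\pi:M\times_BS\to M$. The cohomology of $M\times_BS$ is an explicit twisted form $D(A)$ of $T\otimes L(A)$ (Definition \ref{Ddef}). Put
\[
(r,\ P_ja)=\begin{cases}(n+1,\ \Sq^{|a|-j}a)&p=2,\\ \big(\tfrac{n+1}2,\ P^{\lfloor|a|/2\rfloor-j}a\big)&p\text{ odd},\end{cases}
\qquad \St(a)=\sum_{j\geq0}P_j(a)\,t^j .
\]
Let $w=\sum w_i$ be the total Stiefel--Whitney class of $\pi$, or its mod $p$ analog, and write $w^{-1}=\sum\ol w_i$. Finally, let
\[f=\sum_{i=0}^r w_it^{r-i},\qquad g=\sum_{i=0}^{r-1}w_it^{r-1-i},\qquad\text{so that } f=tg+e^{p-1}.\]

\begin{mainthm}\label{B}
Let $Z$ be a GEM. If $p$ is odd, assume that $e$ is not a zero divisor. Then the natural map of unstable $R$-algebras
\[(c^*,\pi^*):H^*(M)\longrightarrow (R\otimes A)\times D(A)\]
is injective. Its image is the $R$-subalgebra generated by the following elements, for $a\in A$ and $\tau\in T$:
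\begin{enumerate}
\item $(\pi_!\tau\otimes a,\ d(\tau a))$;
\item the coefficients of the remainder of $\big(\St(a),\ \St(a)-g\,a\,(da)^{p-1}\big)$ modulo $f$;
\item if $p$ is odd, the Bocksteins of the elements in (2) and, for $|a|$ even,
\[\Big(-e^{p-2}\beta\sum_{k\geq0}\ol w_kP_{r+k}a,\ \ a^{p-1}da\Big).\]
\end{enumerate}
\end{mainthm}

This applies to $G=\SO(n+1)$ at every prime, and to every action at $p=2$. In the latter case we also find all the relations.

\begin{mainthm}\label{C}
Let $p=2$, and let $\ell(A)$ be the unstable $R$-algebra presented in Definition \ref{elldef}. For good $Z$ there is a natural isomorphism $\ell(H^*(Z))\cong H^*(M)$. For $B=B\SO(n+1)$, this presents the zeroth derived functor $\ell_n$ of \cite{LW} on the generators $w_i,\delta,\phi_j$.
\end{mainthm}

The extensions are nontrivial for every $n\geq2$. In general the ring $H^*(Z^{S^n}_{h\SO(n+1)};\FF_2)$ is not even abstractly isomorphic to its associated graded (Proposition \ref{nonsplit}).

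For linear actions, a base change formula removes the hypothesis on $e$.

\begin{mainthm}\label{D}
Let $p$ be any prime, $V$ any orthogonal representation of $G$ of dimension at least $2$, and $Z$ a GEM. The unstable algebra $H^*(Z^{S(V)}_{hG})$ is an explicit functor of $H^*(Z)$. It is given by Theorem \ref{B} if $p=2$, and by Propositions \ref{even} and \ref{basechange} if $p$ is odd and $V$ is orientable. In the remaining case it is the algebra of invariants of an explicit involution on the answer for the orientation preserving subgroup.
\end{mainthm}

Two things are not done here, both at odd primes. We describe the cohomology as a subalgebra and do not list defining relations. Also, for a nonlinear action whose Euler class is a zero divisor, we obtain in general only Theorem \ref{A}. By Proposition \ref{basechange}, an affirmative answer to the following would remove the second restriction.

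\begin{question}
For $p$ and $n$ odd, is every oriented $S^n$-fibration pulled back from one whose mod $p$ Euler class is not a zero divisor?
\end{question}

\subsection*{Outline of the paper}
Section \ref{s2} computes $H^*(Z^{S^n})$ and the cohomology of $d$. Section \ref{s3} treats the pushforward and the algebra $D(A)$. Section \ref{s4} constructs classes in $H^*(M)$, and Section \ref{s5} uses them to prove Theorem \ref{A}. Section \ref{s6} proves Theorems \ref{B} and \ref{D}. Section \ref{s7} establishes the relations at $p=2$, and Section \ref{s8} shows that they are complete.

\subsection*{Notation}
\begin{enumerate}
\item Algebras are graded commutative, elements are homogeneous, and $R^+$ is the positive degree part of $R$.
\item $P=\sum P^i$ is the total Steenrod operation. At $p=2$ we read $P^i=\Sq^i$ and $P_j=\Sq_j$, and omit Bocksteins. One has $\St(ab)=\St(a)\St(b)$ unless $p$, $|a|$ and $|b|$ are all odd.
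\item A monomial is \emph{reduced} if all its exponents are less than $p$, and each variable of odd degree has exponent at most $1$.
\item $q:Z^{S^n}\to M$ is the inclusion of a fiber, and $\sigma\in H^n(S^n)$ is the orientation class.
\end{enumerate}

\section{Nonequivariant cohomology}\label{s2}

In this section we choose generators for the cohomology of a good space and use them to compute $H(L(A),d)$.

By the \emph{instability relations} for a class $y$ we mean the following. If $p=2$, they say that $\Sq^iy=0$ for $i>|y|$ and $\Sq^{i}y=y^2$ for $i=|y|$. If $p$ is odd, they say that $\beta^\epsilon P^iy=0$ for $2i+\epsilon>|y|$ and $P^iy=y^p$ for $2i=|y|$.

\begin{definition}\label{Ldef}
For an unstable algebra $A$, let $L=L(A)$ be the $A$-algebra generated by symbols $da$ of degree $|a|-n$, additive in $a\in A$, subject to $d(ab)=da\,b+(-1)^{|a|}a\,db$ and to the instability relations for $da$. In these relations $P^ida$ means $dP^ia$, and $\beta da$ means $-d\beta a$.
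\end{definition}

This is the usual presentation of Lannes' division by $H^*(S^n)$; compare \cite[Proposition 2.8]{LW}. The rule $a\mapsto da$, $da\mapsto0$ respects the relations, so it defines a derivation $d$ of $L$ with $d^2=0$. Evaluation $Z^{S^n}\times S^n\to Z$ defines an algebra map $\theta:L\to H^*(Z^{S^n})$ by $\ev^*a=\theta(a)+\sigma\theta(da)$.

The functors $L$ and (below) $D$ preserve finite products, and $M$ is the disjoint union of the spaces attached to the components of $Z$. We therefore take $Z$ connected when proving Theorems \ref{A}, \ref{B} and \ref{D}. Call a class \emph{exceptional} if $p$ is odd and its degree is even.

\begin{lemma}\label{gens}
Let $Z$ be good and connected. Then $\theta$ is an isomorphism, and $A$ is free graded commutative on a set $X\sqcup Y$ with the following properties.
\begin{enumerate}
\item The reduced monomials in the $dx$, $x\in X$, are an $A$-basis of $L$.
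\item Each $y\in Y$ has $dy=0$ and has the form $\beta^\epsilon P_ja$ with $0\leq j<r$, where $a$ is exceptional if $(\epsilon,j)=(0,r-1)$.
\item If $p=2$, there are sets $X\sqcup Y=X_1\supset\dots\supset X_n=X$ such that $\Sq_i$ maps $X_i$ bijectively onto $X_i\setminus X_{i+1}$ for $1\leq i<n$.
\item Put $x^\sharp=\beta P_rx$ for exceptional $x$, and $x^\sharp=P_{r-1}x$ otherwise. If $Z$ is a GEM, then $x\mapsto x^\sharp$ is an injection $X\to X$.
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to prove (2)--(4), together with (1) for $H^*(Z^{S^n})$ in place of $L$. Indeed, (2) shows that the $dx$ generate $L$ over $A$, and the relations give $(dx)^p\in\sum_{x'\in X}A\,dx'$. So the reduced monomials span $L$, and $\theta$ carries them to a basis.

For a GEM we may treat each factor $K(\FF_p,m)$ separately. Write an admissible monomial as $P^I=\beta^\epsilon P^iP^{I'}$, where $i=0$ and $I'$ is empty if $P^I$ is $1$ or $\beta$. Its excess $\ex(I)$ is $2i+\epsilon-|P^{I'}|$ for $p$ odd, and $i-|P^{I'}|$ for $p=2$. By the theorem of Cartan and Serre (see \cite[Chapter 1]{Sch}), the reduced monomials in the classes $P^I\iota$ with $\ex(I)\leq k$ are a basis of $H^*K(\FF_p,k)$. For $k\geq1$, this algebra is free on those classes which are not $p$th powers.

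Let $X$ consist of the generators with $\ex(I)\leq m-n$, and let $Y$ consist of the others. Since $Z^{S^n}\simeq K(\FF_p,m)\times K(\FF_p,m-n)$, with fundamental classes $\theta(\iota)$ and $\theta(d\iota)$, we get (1). For (2), take $a=P^{I'}\iota$. The inequality $\ex(I)>m-n$ says that $\beta^\epsilon P^i$ kills $da$ by instability, and in lower indices this is the stated condition. For (3), let $X_i$ be defined by $\ex(I)\leq m-i$. Prefixing the operation that makes the excess exactly $k$ is a bijection from the admissible monomials of excess at most $k$ to those of excess $k$. Taking $k=m-i$ gives (3), and taking $k=m-n$ gives (4).

Now let $Z$ be good of the second kind. We use the following fact: if $W$ is simply connected with $H^*(W;\FF_2)$ polynomial of finite type, then the suspensions of polynomial generators are a simple system of generators of $H^*(\Omega W;\FF_2)$. It holds because the $E_2$-term of the Eilenberg--Moore spectral sequence is exterior on permanent cycles \cite{Smi}.

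Let $Q$ be the indecomposables of $A$, and put $Q_i=\sum_{1\leq j\leq i}\Sq_jQ$. We claim that, for $1\leq i\leq n$, the iterated suspension $\omega^i$ induces an injection $Q/Q_{i-1}\to H^*(\Omega^iZ)$ taking each basis to a simple system. For $i=1$ this is the quoted fact. Assume the claim for some $i<n$. Since $\omega^i\Sq_ix=(\omega^ix)^2$ and $H^*(\Omega^iZ)$ is polynomial, $\Sq_i$ acts injectively on $Q/Q_{i-1}$. It raises degrees, and its cokernel is $Q/Q_i$. So if $X'$ lifts a basis of $Q/Q_i$, the iterates $(\Sq_i)^kx$, for $x\in X'$ and $k\geq0$, are a basis of $Q/Q_{i-1}$. Hence $H^*(\Omega^iZ)$ is polynomial on $\omega^iX'$, and the quoted fact gives the claim for $i+1$.

Let $X_n\subset A$ lift a basis of $Q/Q_{n-1}$, and put $X_i=\bigcup_{k\geq0}(\Sq_i)^kX_{i+1}$. Then $X_1$ lifts a basis of $Q$, and (3) and (2) hold. The class $\theta(dx)$ restricts to $\omega^nx$ on the fiber of $Z^{S^n}\to Z$, so the Leray--Hirsch theorem gives (1).
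\end{proof}

We suppress $\theta$ from now on. For $x\in X$, define a cycle of $L$ by
\[z_x=\begin{cases}x^{p-1}dx&x\text{ exceptional},\\ P_{r-1}x-x(dx)^{p-1}&\text{otherwise.}\end{cases}\]
In the second case $dz_x=0$ because $dP_{r-1}x=(dx)^p$. A \emph{basic cycle} is the product of a nonzero monomial in the $y\in Y$ and the $x^p$, $x\in X$, with a square-free monomial in the $z_x$. The next statement is a form of Cartier's isomorphism. For $p=2$ and GEMs, compare \cite[Proposition 5.3]{LW}.

\begin{proposition}\label{cartier}
The basic cycles represent a basis of $H(L,d)$.
\end{proposition}

\begin{proof}
Let $F_kL$ be the $A$-span of products of at most $k$ elements $da$. The reduced monomials of length at most $k$ are an $A$-basis of $F_kL$, and $dF_k\subset F_{k+1}$. So $\gr L$ is the tensor product of the free algebra on $Y$, with zero differential, and one factor for each $x\in X$. That factor is the free algebra on $x,dx$ modulo $(dx)^p$. If $p$ and $|x|$ are odd, its cohomology has basis $1,\ x(dx)^{p-1}$. Otherwise its cohomology has basis $x^{pj},\ x^{pj}x^{p-1}dx$ for $j\geq0$. Thus the leading terms of the basic cycles represent a basis of $H(\gr L)$.

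It follows that an element of $F_k$ whose leading term is a cycle can be moved into $F_{k-1}$ by subtracting basic cycles and a boundary. This proves that the basic cycles span $H(L,d)$. It also shows that a boundary in $F_k$ lies in $dF_{k-1}$. Linear independence then follows by taking leading terms.
\end{proof}

\section{Spherical fibrations}\label{s3}

Here we fix conventions for the pushforward and compute $H^*(M\times_BS)$.

\subsection*{Pushforward}
For a space $W$ over $B$, put $\wt W=W\times_BS$, and let $\ol W\simeq W$ be the mapping cylinder of $\pi:\wt W\to W$. The Thom class $U\in H^{n+1}(\ol W,\wt W)$ restricts to $e$ on $\ol W$. It satisfies $PU=wU$, hence $\St(U)=fU$, and $\beta U=0$ if $p$ is odd. Define $\pi_!$ in terms of the connecting map by $\partial x=U\pi_!(x)$, and normalize $\sigma$ by $\pi_!\sigma=1$. We have the Gysin sequence
\[\cdots\to H^{*-n-1}(W)\xrightarrow{e}H^*(W)\xrightarrow{\pi^*}H^*(\wt W)\xrightarrow{\pi_!}H^{*-n}(W)\xrightarrow{e}\cdots\]
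and the formulas
\begin{equation}\label{push}
\pi_!(x\,\pi^*h)=\pi_!(x)h,\qquad \pi_!Px=wP\pi_!x,\qquad \pi_!\beta x=-\beta\pi_!x .
\end{equation}
On $H^*(\wt W)$ put $d=\pi^*\pi_!$. Let $\nu=w_n$ if $p=2$, and $\nu=0$ if $p$ is odd.

\begin{lemma}\label{leibniz}
There is a class $u\in H^n(S\times_BS)$ such that $H^*(\wt W\times_W\wt W)$ is free on $1,u$ over $H^*(\wt W)$, acting through $\pr_1$, and such that $\pr_2^*x=x+u\,dx$ and $\St(u)=gu$. Moreover,
\begin{equation}\label{leib}
d(xy)=dx\,y+(-1)^{|x|}x\,dy+\nu\,dx\,dy .
\end{equation}
\end{lemma}

\begin{proof}
The spherical fibration $\pr_1$ has the diagonal section $\Delta$, so $(\pr_1)_!$ maps $\ker\Delta^*$ isomorphically onto $H^{*-n}(\wt W)$. Let $u$ correspond to $1$. The elements $\pr_2^*x-\pr_1^*x$ and $Pu$ lie in $\ker\Delta^*$ and push forward to $dx$ and $w$. This gives the first two formulas. Also $u^2=\nu u$, since $u^2=\Sq^nu$ at $p=2$ and $|u|$ is odd otherwise. Now \eqref{leib} expresses that $\pr_2^*$ is multiplicative.
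\end{proof}

\subsection*{Vanishing Euler class}
Over $S$ the Euler class is zero, and the Leray--Hirsch theorem suffices.

\begin{definition}\label{Ddef}
Let $D=D(A)$ be the $T\otimes A$-algebra generated by symbols $da$, additive in $a\in A$, subject to \eqref{leib} for $x,y\in A$ and to the instability relations for $da$. Steenrod operations in these relations are expanded using $Pda=w^{-1}dPa$, $\beta da=-d\beta a$ and the Cartan formula.
\end{definition}

\begin{proposition}\label{Dprop}
For good $Z$, the assignments $a\mapsto\ev^*a$ and $da\mapsto d(\ev^*a)$ give an isomorphism $D\cong H^*(\wt M)$. This is a free $T$-module, and $D/T^+D=L$.
\end{proposition}

\begin{proof}
The map is well defined by \eqref{push} and \eqref{leib}. The presentations show that $D/T^+D=L$, and the induced map to the cohomology of the fiber of $\wt M\to S$ is $\theta$. Lift a basis of $L$ to $D$. The lifts span $D$ over $T$ by the graded Nakayama lemma, and they map to a $T$-basis by Leray--Hirsch.
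\end{proof}

The Steenrod operations on $H^*(\wt M)$ are thus given by the formulas in Definition \ref{Ddef}. The operator $d$ on $D$ is determined by \eqref{leib}, by $d(da)=0$, and by $d\tau=\pi^*\pi_!\tau$ for $\tau\in T$. For $h\in H^*(M)$, the class $q^*h$ is $\pi^*h$ modulo $T^+$.

Given $\gamma\in L$, write it as a polynomial in elements $a$ and $da$, and let $\wt\gamma\in D$ be the same polynomial. Then $\wt\gamma$ restricts to $\gamma+\sigma\,d\gamma$ on $Z^{S^n}\times S^n$. In particular,
\begin{equation}\label{boundary}
q^*\pi_!\wt\gamma=d\gamma .
\end{equation}

We now dispose of the case set aside in the introduction.

\begin{proposition}\label{even}
Let $p$ be odd, $n$ even, and $Z$ a GEM. Then $H^*(M)\cong R\otimes H^*(Z^{S^n})$. Naturally in $Z$, the algebra $H^*(M)$ corepresents the functor sending an unstable $R$-algebra $R'$ to the set of unstable algebra maps $A\to T\otimes_RR'$.
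\end{proposition}

\begin{proof}
As $|U|$ is odd, $eU=U^2=0$, so $e=0$. Hence $T$ is free over $R$ on $1$ and a class $v$ restricting to $\sigma$, and $H^*(\wt M)=T\otimes_RH^*(M)$. For each fundamental class $\iota$ of $Z$, write $\ev^*\iota=\iota'+v\iota''$. The classes $\iota',\iota''$ restrict to the fundamental classes of the GEM $Z^{S^n}$. By Leray--Hirsch, $H^*(M)$ is the free unstable $R$-algebra on them. Choosing their images in $R'$ amounts to choosing the images of the classes $\iota$ in $T\otimes_RR'$, so $\ev^*$ is universal.
\end{proof}

\section{Construction of the classes}\label{s4}

The aim of this section is to produce the classes of $H^*(M)$ that will lift the basic cycles. For $x\in T\otimes A$, regarded as a class on $\wt M$, put $\delta(x)=\pi_!x$. Then
\[\pi^*\delta(x)=dx,\qquad c^*\delta(\tau a)=\pi_!\tau\otimes a .\]
In particular $c^*\delta(a)=0$ for $a\in A$. The next classes are functional operations, in the spirit of Massey and Peterson \cite{MP}.

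\begin{proposition}\label{phi}
There are classes $\phi_j(a)\in H^*(M)$ for $0\leq j<r$, natural in $Z$ and $a\in H^*(Z)$, such that $\Phi(a)=\sum\phi_j(a)t^j$ satisfies
\[c^*\Phi(a)\equiv\St(a),\qquad \pi^*\Phi(a)\equiv\St(a)-g\,a\,(da)^{p-1}\pmod f .\]
\end{proposition}

\begin{proof}
It suffices to treat the fundamental class $a$ of $K(\FF_p,m)$. Put $F=B\times Z$, and replace $M$ by the mapping cylinder of $c:F\to M$. Let $M'=\wt M\cup\ol F\subset\ol M$. Evaluation $\wt M\to Z$ and projection $\ol F\to Z$ agree on $\wt F$, so $a$ pulls back to a class $x\in H^m(M')$. By the relative Thom isomorphism, $\partial x=Uy$ in $H^{m+1}(\ol M,M')$ for a unique $y\in H^{m-n}(M,F)$. The image of $y$ in $H^*(M)$ is $\delta(a)$. We claim that
\begin{equation}\label{key}
\partial\,\St(x)\equiv Ug\,y^p\pmod f .
\end{equation}

If $a$ is exceptional, then $y^p=0$ and $\partial\,\St(x)=\St(Uy)=Uf\,\St(y)$. Otherwise write $\St(y)=y^p+tQ(t)$. Then
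\[t\,\partial\,\St(x)=\St(Uy)-(Uy)^p=U\big(f\,\St(y)-e^{p-1}y^p\big)=tU\big(g\,y^p+fQ\big),\]
and we may cancel $t$. This proves \eqref{key}.

Since $\partial(x\,\delta(a)^{p-1})=Uy^p$, the remainder of $\St(x)-g\,x\,\delta(a)^{p-1}$ modulo $f$ is killed by $\partial$. Let $\Phi(a)$ be an extension of this remainder to $\ol M$. Restricting to $\ol F$ and to $\wt M$ gives the two formulas.
\end{proof}

Reducing modulo $T^+$ gives $q^*\phi_j(a)=P_ja$ for $j<r-1$, and $q^*\phi_{r-1}(a)=P_{r-1}a-a(da)^{p-1}$. The last term vanishes for exceptional $a$. When $p$ and $|a|$ are odd, its Bockstein is the boundary $d(a\,\beta a)(da)^{p-2}$. Therefore, modulo boundaries,
\begin{equation}\label{lifts}
y=q^*\beta^\epsilon\phi_j(a),\qquad x^p=q^*\phi_0(x),\qquad z_x=q^*\phi_{r-1}(x).
\end{equation}
These hold respectively for $y=\beta^\epsilon P_ja\in Y$, for $x\in X$ with $x^p\neq0$, and for nonexceptional $x\in X$.

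\subsection*{The exceptional classes}
Let $p$ be odd, and let $Z=K(\FF_p,m)$ with $m>n$ even. Put $\Gamma=(S^m)^{p-1}\times S^{m-n}$. In its integral cohomology, let $\alpha$ be the sum of the generators of the first $p-1$ factors, and let $\alpha'$ be the generator of the last. Let $\lambda:L\to H^*(\Gamma)$ be induced by the map $\Gamma\to Z^{S^n}$ with $\iota\mapsto\alpha$ and $d\iota\mapsto\alpha'$.

\begin{lemma}\label{test}
In degree $pm-n$, the map $\lambda$ kills all boundaries and all basic cycles except $z_\iota$, while $\lambda(z_\iota)\neq0$. No other basic cycle of degree at most $pm-n$ has a factor $z_x$ with $x$ exceptional.
\end{lemma}

\begin{proof}
We have $\alpha^{p-1}\alpha'\neq0$ and $\alpha^p=0$, and the Steenrod operations of positive degree vanish on $\Gamma$. So $\lambda$ kills the differential ideal generated by $\iota^p$ and the generators other than $\iota$. It therefore kills the basic cycles of positive degree other than $z_\iota$. The quotient by this ideal is spanned by the $\iota^j$ and $\iota^jd\iota$ with $j<p$, so it is zero in degree $pm$. Thus $\lambda$ kills the boundaries of degree $pm-n$. The last assertion holds since $|z_x|=p|x|-n$ for exceptional $x$.
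\end{proof}

We use Thomas' Pontryagin power $\mathfrak P:H^m(-;\ZZ/p)\to H^{pm}(-;\ZZ/p^2)$ for $m$ even \cite{Tho}. It is natural, it reduces modulo $p$ to the $p$th power, and it sends the reduction of an integral class $b$ to the reduction of $b^p$.

\begin{lemma}\label{psiprime}
There is a class $\psi'\in H^{pm-n}(M)$ with $e\psi'=\beta\phi_0(\iota)$ and $\lambda(q^*\psi')=\lambda(z_\iota)$.
\end{lemma}

\begin{proof}
In $T[t]$ we have $f=tg$, so $\pi^*\phi_0(\iota)=\iota^p$. Choose a $\ZZ/p^2$-cocycle on $\wt M$ representing $\mathfrak P(\iota)$. Its reduction extends to a cocycle on $\ol M$ representing $\phi_0(\iota)$. Choose a $\ZZ/p^2$-cochain $v$ on $\ol M$ which extends the first cocycle and lifts the second. The coboundary of $v$ is $pv'$, where $v'$ is a mod $p$ cocycle of the pair $(\ol M,\wt M)$. Define $\psi'$ by $U\psi'=[v']$.

The image of $[v']$ in $H^*(\ol M)$ is $\beta\phi_0(\iota)$, which gives the first formula. Also $\partial\mathfrak P(\iota)=i_*(U\psi')$, where $i:\ZZ/p\to\ZZ/p^2$ sends $1$ to $p$. On $\Gamma\times S^n$, the class $\mathfrak P(\iota)$ becomes
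\[(\alpha+\sigma\alpha')^p=p\,\sigma\alpha^{p-1}\alpha' .\]
The integral cohomology of $\Gamma$ is torsion free, so $i_*$ is injective over $\Gamma$. Hence $\psi'$ pulls back to $\alpha^{p-1}\alpha'=\lambda(z_\iota)$.
\end{proof}

\section{The Serre spectral sequence}\label{s5}

In this section $Z$ is good, and we prove Theorem \ref{A}. The classes $a$ and $da$ are invariant under monodromy, so the Serre spectral sequence of $M\to B$ has $E_2=R\otimes L$. The first differential is found as in \cite[Proposition 5.1]{LW}.

\begin{proposition}\label{firstdiff}
We have $d_s=0$ for $2\leq s\leq n$, and $d_{n+1}=\pm e\cdot d$.
\end{proposition}

\begin{proof}
Each $da=q^*\delta(a)$ is a permanent cycle. In the spectral sequence of $\wt M\to B$, the class $\sigma$ transgresses to $\pm e$, and $a+\sigma\,da$ is a permanent cycle. Suppose that $s\leq n+1$ and that neither spectral sequence has a differential before $d_s$. Then $\pi^*$ is injective on $E_s$, and $d_s(a)=-d_s(\sigma)\,da$. The result follows by induction, since the $a$ and $da$ generate $L$.
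\end{proof}

\begin{proposition}\label{survive}
Every cycle of $L$ is in the image of $q^*$.
\end{proposition}

\begin{proof}
The image is a subalgebra, and it contains the boundaries by \eqref{boundary}. By Proposition \ref{cartier} and \eqref{lifts}, it remains to lift $z_x$ for exceptional $x$. By naturality, we may take $x=\iota$ and $Z=K(\FF_p,m)$ with $m>n$ even.

If $e=0$, then $q^*$ is onto, by the decomposition of $\ev^*\iota$ used in Proposition \ref{even}. If $e\neq0$, then $q^*\psi'$ is a cycle by Proposition \ref{firstdiff}. By Lemmas \ref{test} and \ref{psiprime}, $q^*\psi'-z_\iota$ is a boundary plus a combination of basic cycles with no factor $z_x$ for exceptional $x$. All of these have already been lifted.
\end{proof}

The following is a more precise form of Theorem \ref{A}.

\begin{theorem}\label{decomp}
We have $E_{n+2}=E_\infty$. Let $h_k\in H^*(M)$ be classes such that the $q^*h_k$ are cycles representing a basis of $H(L,d)$. Let $\gamma$ run over a basis of a complement $C$ to $\ker d$ in $L$. Then
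\[\bigoplus_kR\ \oplus\ \bigoplus_\gamma T\longrightarrow H^*(M),\qquad (\rho_k,\tau_\gamma)\longmapsto\sum\rho_kh_k+\sum\pi_!(\tau_\gamma\wt\gamma)\]
is bijective.
\end{theorem}

\begin{proof}
Such $h_k$ exist by Proposition \ref{survive}. If $L_0$ is the span of the $q^*h_k$, then $L=L_0\oplus dC\oplus C$. Hence
\[E_{n+2}=(R\otimes L_0)\oplus(R/e\otimes dC)\oplus(\Ann_R(e)\otimes C).\]
The first two summands consist of permanent cycles, represented up to sign by the classes $\rho h_k$ and $\pi_!(\pi^*\rho\cdot\wt\gamma)$.

Let $\rho\in\Ann_R(e)$, and write $\rho=\pi_!\tau$. Then $\tau$ represents $\pm\rho\otimes\sigma$ in the spectral sequence of $S\to B$. So $\tau\wt\gamma$ represents $\pm\rho\otimes\sigma(\gamma+\sigma\,d\gamma)=\pm\rho\otimes\sigma\gamma$ in that of $\wt M\to B$. The pushforward is defined over every pair of skeleta of $B$. It therefore induces, up to sign, a map of spectral sequences, given on $E_2$ by the pushforward of the fibers. Thus $\rho\otimes\gamma$ is a permanent cycle, represented by $\pm\pi_!(\tau\wt\gamma)$.

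This proves the degeneration. By the exact sequence $0\to R/e\to T\to\Ann_R(e)\to0$, the displayed map takes a basis to representatives of a basis of $E_\infty$.
\end{proof}

From now on the $h_k$ are the following lifts of the basic cycles. We lift each factor as in \eqref{lifts}, except that for exceptional $x$ we lift $z_x$ by a chosen class $\psi(x)$. At $p=2$, we write each $y\in Y$ as in Lemma \ref{gens}(3) when doing so.

\begin{corollary}\label{generate}
The $R$-algebra $H^*(M)$ is generated by the classes $\delta(x)$ and $\phi_j(a)$, together with the $\beta\phi_j(a)$ and $\psi(x)$ if $p$ is odd. The kernel of $\pi^*:H^*(M)\to D$ is $\bigoplus_keR\,h_k$.
\end{corollary}

\begin{proof}
The image of $\pi_!$ is spanned by the classes $\pi_!(x\,da_1\cdots da_i)=\delta(x)\delta(a_1)\cdots\delta(a_i)$ with $x\in T\otimes A$. By the Gysin sequence, this image is killed by $e$, and $\ker\pi^*=eH^*(M)$.
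\end{proof}

\section{The extension problems}\label{s6}

In this section $Z$ is a GEM. We show that the constant maps detect the kernel of $\pi^*$, and deduce Theorems \ref{B} and \ref{D}.

\subsection*{Restriction to constant maps}
Modulo $R^+$, the map $c^*$ sends the three kinds of classes in \eqref{lifts} to $y$, $x^p$ and $x^\sharp$. By Lemma \ref{gens}(4), replacing every $z_x$ by $x^\sharp$ turns distinct basic cycles into distinct nonzero monomials of $A$. Consequently:
\begin{equation}\label{indep}
\parbox{0.82\textwidth}{any elements of $R\otimes A$ which reduce modulo $R^+$ to these monomials, up to sign, form part of an $R$-basis of $R\otimes A$.}
\end{equation}
For exceptional $a$, put $\ol\psi(a)=-e^{p-2}\beta\sum_{i\geq0}\ol w_iP_{r+i}a$.

\begin{proposition}\label{psi}
Suppose that $p$ is odd and $e$ is not a zero divisor. For $|a|$ even, there is a natural class $\psi(a)$ with $c^*\psi(a)=\ol\psi(a)$ and $\pi^*\psi(a)=a^{p-1}da$.
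\end{proposition}

\begin{proof}
Let $a=\iota\in H^mK(\FF_p,m)$. If $m<n$, both prescribed values vanish and we take $\psi(\iota)=0$. So let $m>n$. The quotient of $\St(\iota)$ by $f$ has constant term $\sum\ol w_iP_{r+i}\iota$, whence
\[c^*\phi_0(\iota)=\iota^p-e^{p-1}\sum\ol w_iP_{r+i}\iota .\]
Applying $\beta$ and cancelling $e$ shows that the class of Lemma \ref{psiprime} has $c^*\psi'=\ol\psi(\iota)$.

By Corollary \ref{generate}, $e$ acts injectively on $\ker\pi^*$, while it kills $\pi_!D$. So $\pi^*$ is injective on $\pi_!D$. Since $d(\iota^{p-1}d\iota)=0$ in $D$, it follows that $\pi_!(\iota^{p-1}d\iota)=0$. Thus $\iota^{p-1}d\iota=\pi^*\psi''$ for some $\psi''$. Using $\psi''$ as the lift of $z_\iota$ in Theorem \ref{decomp}, write
\[\psi'=\mu\psi''+\sum\rho_kh_k+\kappa,\qquad \mu\in\FF_p,\quad\kappa\in\sum_\gamma\pi_!(T\wt\gamma).\]
By Lemma \ref{test}, the $h_k$ occurring here are products of the classes in \eqref{lifts}. As $T=R/e$, the class $q^*\kappa$ is a boundary. Applying $\lambda q^*$ therefore gives $\mu=1$.

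Now apply $c^*$. It kills $\kappa$, because $R\otimes A$ has no $e$-torsion. The class $c^*\psi'$ is divisible by $e$, because $p\geq3$. So is $c^*\psi''$, because $d\iota$ restricts to zero on $S\times Z$. By \eqref{indep}, each $\rho_k$ is divisible by $e$. Hence $\psi(\iota)=\psi'-\kappa$ has both required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
If $p$ is odd, form the $h_k$ using the classes of Proposition \ref{psi}. Note that $\ol\psi(x)$ is $e^{p-2}$ times an element congruent to $-x^\sharp$ modulo $R^+$. If $h_k$ has $i_k$ factors $\psi(x)$, then \eqref{indep} gives $c^*h_k=e^{(p-2)i_k}b_k$, where the $b_k$ are part of an $R$-basis of $R\otimes A$. For $p=2$ all $i_k$ are zero, and for odd $p$ the class $e$ is not a zero divisor. In both cases $c^*$ is injective on $\bigoplus Rh_k$, which contains $\ker\pi^*$. The listed elements are the images of the classes $\delta$, $\phi_j$, $\beta\phi_j$ and $\psi$, which generate by Corollary \ref{generate}.
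\end{proof}

\subsection*{Base change}
Suppose that $\pi$ is pulled back from a fibration $S_0\to B_0$ whose Euler class is not a zero divisor. Write $R_0,T_0,D_0$ and $H_0=H^*(M_0)$ for the corresponding algebras. Theorem \ref{B} computes $H_0$, and $\pi_!:D_0\to H_0$ is $x\mapsto(0,dx)$. Put $H'=H_0\otimes_{R_0}R$. The second projection of $H_0$ induces an algebra map $\pi^*:H'\to D$.

\begin{proposition}\label{basechange}
Write $[x]$ for a copy of $x\in D$ placed in degree $|x|-n$. Then $H^*(M)$ is naturally the quotient of the vector space $H'\oplus[D]$ by the relations
\[[\tau\,\pi^*h]=(\pi_!\tau)h\quad(\tau\in T,\ h\in H'),\qquad [x\,\pi^*\rho]=(\pi_!x)\rho\quad(x\in D_0,\ \rho\in R).\]
The unstable algebra structure extends that of $H'$ by
\[[x]h=[x\,\pi^*h],\qquad[x][y]=[x\,dy],\qquad P[x]=[w^{-1}Px],\qquad\beta[x]=-[\beta x].\]
\end{proposition}

\begin{proof}
Map $H'$ to $H^*(M)$ by pullback, and $[x]$ to $\pi_!x$. All the displayed formulas then hold by \eqref{push}. Choose the $h_k$ in $H_0$ and the $\wt\gamma$ in $D_0$. Since $T_0=R_0/e$, Theorem \ref{decomp} shows that the $h_k$ and $\pi_!\wt\gamma$ span $H'$ over $R$. By Proposition \ref{Dprop}, the elements $\pi^*h_k$, $\pi^*\pi_!\wt\gamma$ and $\wt\gamma$ are a $T$-basis of $D$. The first relation now shows that the quotient is spanned by $H'$ and the $[T\wt\gamma]$. The second shows that it is spanned by the $Rh_k$ and the $[T\wt\gamma]$. By Theorem \ref{decomp} over $B$, the map is bijective.
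\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Put $n=\dim V-1$. Theorem \ref{B} covers $p=2$, so let $p$ be odd. Suppose that $V$ is orientable. For $n$ even, use Proposition \ref{even}. For $n$ odd, the Euler class is a polynomial generator of $H^*B\SO(n+1)$, so Proposition \ref{basechange} applies with $B_0=B\SO(n+1)$.

If $V$ is not orientable, we pass to the orientation double cover and take invariants of the deck transformation. For $n$ even, its action is determined by its action on $R$ and $T$, through the universal property. For $n$ odd, it acts compatibly on $R,T,R_0,T_0$, fixes $A$, and anticommutes with $\pi_!$. So it negates each $da$. This determines it on $D$ and $D_0$, then on $H_0$ by Theorem \ref{B}, and finally on $H'\oplus[D]$.
\end{proof}

\section{Relations between the classes}\label{s7}

For the rest of the paper $p=2$, and the fibration $\pi$ is arbitrary. In this section we define $\ell$ and check its relations using Theorem \ref{B}.

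Let $s$ and $t$ have degree one, and let $\St_s$ denote $\St=\St_t$ with $s$ in place of $t$. Thus $\St_s(t)=t(s+t)$ and $\St_t(s)=s(s+t)$. The Adem relations say that $\St_s\St_t=\St_t\St_s$ \cite{BM}. Define $c_{jk}\in R$ by $t^k\equiv\sum_{j=0}^nc_{jk}t^j\pmod f$.

\begin{definition}\label{elldef}
For an unstable algebra $A$, the unstable $R$-algebra $\ell(A)$ has generators $\delta(x)$ of degree $|x|-n$, for $x\in T\otimes A$, and $\phi_j(a)$ of degree $2|a|-j$, for $a\in A$ and $0\leq j\leq n$. Generators of negative degree are zero. Put
\[\Phi(a)=\sum_j\phi_j(a)t^j,\qquad\langle a,b\rangle=\delta(ab)+w_n\delta(a)\delta(b).\]
For a formal sum $\sum h_i\cdot a_i$ with $h_i\in\ell(A)[s]$ and $a_i\in A$, abbreviate
\[\Phi\Big[\sum h_i\cdot a_i\Big]=\sum_i\St(h_i)\Phi(a_i)+g\sum_{i<j}h_ih_j\langle a_i,a_j\rangle .\]
The relations, read coefficientwise after reduction modulo $f(t)$, are:
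\begin{enumerate}
\item $\delta$ is $R$-linear, and $\delta(\tau)=\pi_!\tau$ for $\tau\in T$;
\item $\delta(x)\delta(yz)+\delta(y)\delta(zx)+\delta(z)\delta(xy)=w_n\delta(x)\delta(y)\delta(z)$;
\item $\Phi(1)=1$, \ $\Phi(ab)=\Phi(a)\Phi(b)$, \ $\Phi(a+b)=\Phi(a)+\Phi(b)+g\langle a,b\rangle$;
\item $\delta(x)\Phi(a)=\delta(x\,\St(a))+g\,\delta(xa)\delta(a)$;
\item $w\,\Sq\,\delta(x)=\delta(\Sq\,x)$;
\item $\sum_j\St_s(\phi_j(a))\,t^j(s+t)^j=\Phi\big[\sum_ks^k\cdot\Sq_ka\big]$;
\item $\St(\phi_j(a))=\Phi\big[w_{n-j}\delta(a)\cdot a+\sum_kc_{jk}\cdot\Sq_ka\big]$.
\end{enumerate}
\end{definition}

For $B=B\SO(n+1)$ we have $T=R/w_{n+1}$. Then only the generators $\delta(a)$ with $a\in A$ are needed, and (1) says that $\delta$ is additive and $w_{n+1}\delta(a)=0$.

\begin{proposition}\label{relations}
For every space $Z$, the classes of Section \ref{s4} satisfy (1)--(7). They therefore define a natural map $\eta:\ell(H^*(Z))\to H^*(M)$.
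\end{proposition}

\begin{proof}
Relations (1) and (5) follow from \eqref{push}. For (2) and (4), multiply the formulas for $d(yz)$ and $\pi^*\Phi(a)$ by $x$ and apply $\pi_!$. The other relations have universal examples which are GEMs. By Theorem \ref{B}, we may check them after applying $c^*$ and $\pi^*$.

We first record two congruences modulo $f(t)$. Applying $\St_s\St_t=\St_t\St_s$ to $U$ and to $u$ gives
\[\St_s(f(t))f(s)=\St_t(f(s))f(t),\qquad \St_s(g(t))g(s)=\St_t(g(s))g(t)\]
in $R[s,t]$ and $T[s,t]$ respectively. Over $T$ we have $f=tg$, and $\St_t(g(s))\equiv g(s)^2$ modulo $t$. Cancelling the monic polynomials $f(s)$ and $g(s)$, we get
\begin{equation}\label{cong}
\St_s(f(t))\equiv0\ \text{ over }R,\qquad\St_s(g(t))\equiv g(s)g(t)\ \text{ over }T .
\end{equation}
So $\St_s$ is defined modulo $f(t)$, and the left side of (6) is $\St_s\Phi(a)$.

The map $c^*$ sends $\langle a,b\rangle$ to $0$ and $\Phi[\sum h_i\cdot a_i]$ to $\St(\sum c^*(h_i)a_i)$. Thus (3) and (7) hold after $c^*$, and (6) becomes $\St_s\St_ta=\St_t\St_sa$.

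For $\pi^*$, put $N(x)=\St(x)+g\,x\,dx$ for $x\in D[s]$, where $ds=0$. Over $T$ we have $g^2\equiv w_ng$. Together with \eqref{leib}, this gives
\[N(xy)\equiv N(x)N(y),\qquad N(x+y)=N(x)+N(y)+g(x\,dy+y\,dx).\]
Also $N(x)=\St(x)$ if $dx=0$, and $\pi^*\langle a,b\rangle=a\,db+b\,da$. Hence $\pi^*$ sends $\Phi[\sum h_i\cdot a_i]$ to $N(\sum\pi^*(h_i)a_i)$, and (3) holds after $\pi^*$. The right side of (7) becomes $N(\pi^*\phi_j(a))$, which equals $\St(\pi^*\phi_j(a))$ since $d\pi^*=0$. Finally, Lemma \ref{leibniz} gives $d\,\St_s(a)=g(s)\St_s(da)$. So by \eqref{cong},
\[\St_sN(a)\equiv\St_s\St_t(a)+g(t)g(s)\,\St_s(a)\,\St_s(da)=N(\St_sa),\]
which is (6).
\end{proof}

\begin{remark}\label{compare}
For $B=B\SO(n+1)$, our $\phi_j(a)$ are the classes described in the introduction of \cite{LW}. Those are the coefficients of the norm $\mathcal N(a)\in H^*(\wt M/\pm1)=H^*(M)[t]/f$ for the antipodal double cover. The norm is natural and multiplicative, its cross effect is a transfer, and it equals $\St$ on classes from the base. So $c^*\mathcal N(a)=\St(a)$. After base change to $\wt M$, the class $a$ becomes $a+u\,da$. Here $\mathcal N(u)=0$, since $u$ is supported on a section disjoint from its antipode. The transfer of $u$ is monic of degree $n$ in $t$ and is killed by $t$, so it is $g$. Thus $\pi^*\mathcal N(a)=N(a)$, and Theorem \ref{B} gives $\mathcal N=\Phi$.

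The term $w_n\delta(a)\delta(b)$ in (3) and the factor $w$ in (5) do not appear in the corresponding formulas of \cite[Proposition 6.1]{LW}. They are invisible in the associated graded, but they are needed for $n\geq2$. For example, $\delta(a^2)=w_n\delta(a)^2$ is nonzero for the fundamental class of $K(\FF_2,n+1)$.
\end{remark}

\begin{proposition}\label{nonsplit}
Let $n\geq2$ and $Z=K(\FF_2,n+1)^2$. Then $H=H^*(Z^{S^n}_{h\SO(n+1)})$ and $\gr H$ are not isomorphic as graded rings.
\end{proposition}

\begin{proof}
In either ring, let $I$ be the ideal generated by the elements of degree one, and let $I^{[2]}$ be the ideal generated by their squares. We show that only $\gr H$ has an element $\xi\notin I$ of degree $n+2$ with $\xi^2\in I^{[2]}$. Let $a,b$ be the fundamental classes. Then $L=A[da,db]$ and $D=(T\otimes A)[da,db]$ are polynomial rings, and in both the image of $d$ lies in the ideal $(da,db)$. The classes $\delta(a),\delta(b)$ span $H^1$.

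In $\gr H$, take $\xi=d(ab)$, so that $\xi^2=b^2(da)^2+a^2(db)^2\in I^{[2]}$. If $\xi\in I$, then $d(ab)=x\,da+y\,db$ for cycles $x,y\in L$. This forces $x=b+z\,db$ for some $z$, and then $dx=(1+dz)db\neq0$. So $\xi\notin I$.

Suppose that $\xi\in H$ is such an element. Since $c^*I=0$ and $R\otimes A$ is a domain, $c^*\xi=0$. Now $c^*$ kills $\pi_!D$ and is injective on $\bigoplus Rh_k$, so $\xi\in\pi_!D$. Modulo $(da,db)$, the degree $2n+2$ part of $D$ is spanned by $ab$ and by $R$-multiples of $1$ and of Steenrod operations on $a$ or $b$. The ideal $I$ is closed under Steenrod operations, so (5) shows that $\xi\equiv\delta(ab)$ modulo $I$. Hence $\delta(ab)^2\in I^{[2]}$. Applying $\pi^*$, we find $x,y\in D$ with $dx=dy=0$ and
\[b^2(da)^2+a^2(db)^2+w_n^2(da)^2(db)^2=x(da)^2+y(db)^2 .\]
Then $x=b^2+z(db)^2$ for some $z$, and $dx=(w_n+dz)(db)^2$. This is nonzero because $w_n\notin(da,db)$, a contradiction.
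\end{proof}

\section{A presentation at the prime 2}\label{s8}

It remains to show that $\eta$ is an isomorphism for good $Z$. Following the strategy of \cite{BO} and \cite[Section 7]{LW}, we treat separately the ideal $J\subset\ell(A)$ generated by the $\delta(x)$ and the quotient by it.

If $a_0\in A^0$, then $\delta(a_0)=0$ and $\Phi(a_0)=\phi_0(a_0)$ for degree reasons. By (3) and (4), $\phi_0(a_0)$ and $\phi_0(1+a_0)$ are complementary idempotents, and $\ell(A)/\phi_0(a_0)=\ell(A/a_0)$. So $\ell$ preserves finite products, and we may assume that $Z$ is connected. By Corollary \ref{generate}, $\eta$ is surjective.

\begin{lemma}\label{alggen}
The symbols $\delta(x)$ and $\phi_j(a)$ generate $\ell(A)$ as an $R$-algebra.
\end{lemma}

\begin{proof}
We show that the subalgebra $\ell'$ they generate is closed under Steenrod operations. For $\delta(x)$, use (5). For $\phi_j(a)$, view (6) as a linear system for the $\St_s(\phi_j(a))$, with matrix over $R[s]$ and right side in $\ell'[s]$. The determinant is homogeneous and congruent to $s^{n(n+1)/2}$ modulo $R^+$, so it is monic in $s$. It therefore acts injectively on $(\ell(A)/\ell')[s]$, and Cramer's rule gives $\St_s(\phi_j(a))\in\ell'[s]$.
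\end{proof}

\begin{lemma}\label{ideal}
The map $\eta$ is injective on $J$.
\end{lemma}

\begin{proof}
Define an $R$-linear map $\Pi:D\to\ell(A)$ by
\[\Pi(x\,da_1\cdots da_i)=\delta(x)\delta(a_1)\cdots\delta(a_i),\qquad x\in T\otimes A .\]
It respects additivity by (1), the Leibniz rule by (2), and the instability relations by (5). Clearly $\eta\Pi=\pi_!$. We claim that
\begin{equation}\label{frob}
\Pi(\xi\cdot\pi^*\eta(h))=\Pi(\xi)h\qquad(\xi\in D,\ h\in\ell(A)).
\end{equation}
By Lemma \ref{alggen}, we may take $h$ to be a generator, and we may take $\xi=x\in T\otimes A$. For $h=\phi_j(a)$ the claim is (4). For $h=\delta(\tau a)$ we have $\pi^*\eta(h)=a\,d\tau+\tau\,da+w_n\,d\tau\,da$, where $d\tau$ is the image of $\delta(\tau)\in R$. The left side of \eqref{frob} is then
\[\delta(\tau)\delta(xa)+\delta(x\tau)\delta(a)+w_n\delta(\tau)\delta(x)\delta(a),\]
which equals $\delta(x)\delta(\tau a)$ by (2).

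By \eqref{frob}, the image of $\Pi$ is an ideal, so it equals $J$. Suppose that $\eta\Pi(\xi)=0$. The Gysin sequence and the surjectivity of $\eta$ give $\xi=\pi^*\eta(h)$ for some $h$. Then $\Pi(\xi)=\delta(1)h=0$.
\end{proof}

Each $h_k$ is a monomial in the classes $\phi_j(a)$, so it defines an element of $\ell(A)$.

\begin{lemma}\label{span}
The $h_k$ span $\ell(A)/J$ over $R$.
\end{lemma}

\begin{proof}
By the graded Nakayama lemma, it suffices to show that they span the unstable algebra $\Lambda=\ell(A)/(J,R^+)$. Let $V_j\subset\Lambda$ be the span of all $\phi_i(a)$ with $i\leq j$, and let $\Lambda_j$ be the subalgebra it generates. Then $\Lambda_n=\Lambda$. In $\Lambda[t]$ we have $f=t^{n+1}$. Comparing coefficients of $t^j$ in (6) shows, by induction on $j$, that $V_j$ is closed under Steenrod operations. Relation (7) becomes
\begin{equation}\label{adem}
\phi_i(\Sq_ja)=\Sq_i\phi_j(a)\qquad(0\leq i,j\leq n).
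\end{equation}

We use the sets $X_i$ of Lemma \ref{gens}(3). By relation (3), $\Lambda_j$ is generated by the $\phi_i(x)$ with $i\leq j$ and $x\in X_1$. Let $j\geq1$ and $x\in X_1\setminus X_j$. Then $x=\Sq_ix'$ with $1\leq i<j$ and $x'\in X_i$, so $\phi_j(x)\in V_i$ by \eqref{adem}. Hence $\Lambda_j$ is generated over $\Lambda_{j-1}$ by the $\phi_j(x)$ with $x\in X_j$.

Equation \eqref{adem} also gives $\phi_0(\Sq_ix')=\phi_i(x')^2$. So $\Lambda_{n-1}$ is generated by the $\phi_0(x)$ with $x\in X$ and the $\phi_i(x')$ with $x'\in X_i$, $1\leq i<n$. These are the chosen lifts of the $x^2$ and of the elements of $Y$. Finally $\phi_n(x)^2=\phi_0(\Sq_nx)\in\Lambda_0$. Thus $\Lambda$ is spanned over $\Lambda_{n-1}$ by the square-free monomials in the $\phi_n(x)$, $x\in X$, which are the lifts of the $z_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Suppose that $\eta(h)=0$. By Lemma \ref{span}, $h\equiv\sum\rho_kh_k$ modulo $J$. Since $eJ=0$, we have $\sum e\rho_kh_k=0$ in $H^*(M)$, so $e\rho_k=0$ for all $k$ by Theorem \ref{decomp}. Then $\rho_k\in\pi_!T$, which maps into $J$ by (1). Hence $h\in J$, and $h=0$ by Lemma \ref{ideal}. So $\eta$ is an isomorphism.

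The generators and relations of $\ell(A)$ are indexed by finite tuples of elements of $A$ and $T\otimes A$, so $\ell$ preserves sifted colimits. The zeroth derived functor of $Z\mapsto H^*(M)$ is the unique sifted colimit preserving extension of its restriction to finite GEMs \cite[Lemma 2.1, Definition 2.2]{LW}. It is therefore $\ell$. For $B=B\SO(n+1)$, the generators are identified in Remark \ref{compare}.
\end{proof}

\begin{thebibliography}{Tho57}

\bibitem[BM82]{BM} S. R. Bullett and I. G. Macdonald, \emph{On the Adem relations}, Topology \textbf{21} (1982), 329--332.

\bibitem[BO99]{BO} M. B\"okstedt and I. Ottosen, \emph{Homotopy orbits of free loop spaces}, Fund. Math. \textbf{162} (1999), 251--275.

\bibitem[LW21]{LW} I. Levy and J. Wu, \emph{The Borel cohomology of free iterated loop spaces}, arXiv:2105.13526.

\bibitem[MP65]{MP} W. S. Massey and F. P. Peterson, \emph{The cohomology structure of certain fibre spaces. I}, Topology \textbf{4} (1965), 47--65.

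\bibitem[Ott03]{Ott} I. Ottosen, \emph{On the Borel cohomology of free loop spaces}, Math. Scand. \textbf{93} (2003), 185--220.

\bibitem[Sch94]{Sch} L. Schwartz, \emph{Unstable modules over the Steenrod algebra and Sullivan's fixed point set conjecture}, University of Chicago Press, 1994.

\bibitem[Smi67]{Smi} L. Smith, \emph{Homological algebra and the Eilenberg--Moore spectral sequence}, Trans. Amer. Math. Soc. \textbf{129} (1967), 58--93.

\bibitem[Tho57]{Tho} E. Thomas, \emph{The generalized Pontrjagin cohomology operations and rings with divided powers}, Mem. Amer. Math. Soc. \textbf{27} (1957).

\end{thebibliography}
\end{document}
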